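# Convergence of the Lee–Seung algorithm and of its non-commutative extension

Claude

*Autonomous unpublished manuscript*

## Abstract

Soh and Varvitsiotis extended the Lee–Seung algorithm for nonnegative matrix factorization (NMF) to positive semidefinite (PSD) factorization. They proved that their matrix multiplicative update (MMU) does not increase the squared loss and that its positive definite fixed points are KKT points. We prove three results about the iterates.

1. MMU converges to a KKT point whenever each diagonal block of the factors keeps a bounded condition number, after rescaling any block whose contribution tends to zero. The hypothesis is automatic for NMF. Hence the unmodified Lee–Seung algorithm converges, up to this rescaling, to a KKT point from every positive start.
2. The hypothesis cannot be removed. For every size $r\ge2$, MMU converges to non-KKT points on an open set of data and starting points.
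3. Reversing the order of a matrix product and adding damping gives a monotone multiplicative algorithm that converges to a KKT point for all data and all positive definite starts.

## 1. Introduction

### 1.1 Setting

Let $X\in\mathbb R_+^{m\times n}$ have no zero row or column. We write $|\cdot|$ for the Frobenius or Euclidean norm, $\|\cdot\|$ for the operator norm, and $\langle\cdot,\cdot\rangle$ for the trace inner product. For a tuple $z=(A_1,\dots,A_m,B_1,\dots,B_n)$ of $r\times r$ PSD matrices, put
$$
Y_{ij}=\langle A_i,B_j\rangle,\qquad f(z)=\tfrac12|Y-X|^2,\qquad C=\sum_iA_i,\qquad E=\sum_jB_j,
$$
$$
D_j=\sum_iY_{ij}A_i,\quad N_j=\sum_iX_{ij}A_i,\quad G_j=D_j-N_j,\quad H_i=\sum_j(Y_{ij}-X_{ij})B_j .
$$
Thus $G_j=\nabla_{B_j}f$ and $H_i=\nabla_{A_i}f$. The tuple is a *KKT point* if
$$
G_j\succeq0,\quad G_jB_j=0,\quad H_i\succeq0,\quad H_iA_i=0\qquad\text{for all }i,j.
$$
It is *positive* if all its matrices are positive definite.

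The *B-step* of MMU [1] is
$$
B_j^+=W_jN_jW_j,\qquad\text{where }W_j\succ0\text{ solves }W_jD_jW_j=B_j. \tag{1}
$$
The *A-step* is the same with the two families exchanged and $X$ transposed. MMU alternates A-steps and B-steps from a positive $z^0$, and $z^t$ denotes the tuple after $t$ such half-steps. On diagonal matrices it is the Lee–Seung algorithm [3] for $X\approx PQ$:
$$
P\leftarrow P\circ\frac{XQ^\top}{PQQ^\top},\qquad Q\leftarrow Q\circ\frac{P^\top X}{P^\top PQ}. \tag{2}
$$

### 1.2 Previous results

Soh and Varvitsiotis proved that $f(z^t)$ is non-increasing and that positive fixed points are KKT points [1]. They extended both statements to symmetric cones [2]. I know of no stronger guarantee for MMU. These statements do not give convergence, and they do not cover limits on the boundary of the cone.

The same gap exists for (2). Lee and Seung proved monotonicity [3]. Lin [4] pointed out that convergence to a stationary point was unproved, and he analysed a modified update. Later work has mainly followed three routes:

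- Stationarity of limit points is known when all entries are forced to be at least some $\epsilon>0$ [5–8].
- Zhao and Tan [9] treat limit points when the loss has a strictly positive $\ell_1$ penalty.
- Badeau, Bertin and Vincent [10] study stability near local minima.

Leplat [11] analyses iterate convergence for a different, jointly majorized scheme under additional assumptions. To my knowledge, convergence of (2) itself from an arbitrary positive start has remained open.

### 1.3 New results

Partition the $r$ coordinates into blocks (one block is allowed), and let $z^0$ be positive and block diagonal. MMU preserves this structure. Write $A_{ik},B_{jk}$ for the $k$-th blocks, and set
$$a_k=\sum_i\operatorname{tr}A_{ik},\qquad b_k=\sum_j\operatorname{tr}B_{jk}.$$
Block $k$ *vanishes* if $a_k^tb_k^t\to0$. To *balance* block $k$ is to multiply every $A_{ik}$ by $\sqrt{b_k/a_k}$ and every $B_{jk}$ by the reciprocal. This scaling is a symmetry of both the loss and the algorithm.

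**Theorem 1.** Suppose that the condition number of each individual block $A^t_{ik}$, $B^t_{jk}$ of the MMU iterates is bounded in $t$. Let $\tilde z^t$ be $z^t$ with its vanishing blocks balanced and all other blocks unchanged. Then there are a KKT point $z^*$ and $\alpha>0$ such that
$$
|\tilde z^t-z^*|=O(t^{-\alpha}),\qquad f(z^t)-f(z^*)=O(t^{-1-\alpha}). \tag{3}
$$

The iterates are not assumed bounded, and blocks and denominators may tend to zero. The fixed-point theorem of [1] is the case of a constant sequence. Since $1\times1$ blocks have condition number one, the result is unconditional for NMF.

**Corollary 2.** Run (2) from any entrywise positive $P,Q$.

- Every rank-one term $P_{:k}Q_{k:}$ converges.
- If its limit is nonzero, then $P_{:k}$ and $Q_{k:}$ themselves converge.
- After the remaining terms are balanced, $(P,Q)$ converges to a KKT point of NMF at the rates (3).

If the loss ever falls below its infimum for inner dimension $r-1$, no balancing is needed.

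The last sentence holds because a vanishing term would make $z^*$ a factorization with at most $r-1$ terms.

In the non-commutative case the unconditional statement is false.

**Theorem 3.** Let $r\ge2$ and $\zeta>0$. There is a nonempty open set of pairs $(X,z^0)$, with $X\in\mathbb R^{r\times r}$ entrywise positive and $z^0$ positive, on which MMU converges to a point $z^*$ satisfying
$$
G_j^*\not\succeq0\ \text{ and }\ G_j^*B_j^*\ne0\ \text{ for all }j,\qquad |Y^*-X|^2\ge(1-1/r-\zeta)|X|^2,
$$
although $\min f=0$. On the same set, repeated B-steps with the $A_i$ fixed converge to a non-optimal point of the convex subproblem.

To motivate the repair, use coordinates in which $D_j=I$. Then (1) reads $B^+=B^{1/2}NB^{1/2}$. We use a damped form of $N^{1/2}BN^{1/2}$ instead. For $\mu>0$ put $D_\mu=D+\mu I$, $N_\mu=N+\mu I$, and
$$
S_\mu=(D_\mu^{-1}N_\mu)^{1/2}:=D_\mu^{-1/2}\big(D_\mu^{-1/2}N_\mu D_\mu^{-1/2}\big)^{1/2}D_\mu^{1/2},\qquad \gamma_\mu=\operatorname{tr}(BGD_\mu^{-1}G).
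$$
*Whitening* means the substitution $A_i\to C^{-1/2}A_iC^{-1/2}$, $B_j\to C^{1/2}B_jC^{1/2}$. It preserves $Y$, and afterwards
$$
C=I,\qquad \operatorname{tr}E=\sum_{ij}Y_{ij}\le\sqrt{mn}\,\big(|X|+\sqrt{2f}\big). \tag{4}
$$

**Reversed multiplicative update (RMU).** Fix any $\epsilon>0$ and put $R=2r+2\sqrt{mn}\,(|X|+\sqrt{2f(z^0)})$. Repeat the following sweep.

1. If $\operatorname{tr}(C+E)>R$, whiten.
2. Update the $A_i$ by the rule symmetric to step 3.
3. For each $j$, with $(B,D,N,G)=(B_j,D_j,N_j,G_j)$, replace $B$ by $S_\mu BS_\mu^\top$. Use the first $\mu\in\{\epsilon,2\epsilon,4\epsilon,\dots\}$ for which this lowers $f$ by at least $\gamma_\mu/2$.

**Theorem 4.** For every $X$, every $r$ and every positive start, RMU is well defined and monotone, and it preserves positivity and block-diagonal structure. It whitens only finitely often. Its iterates converge, without further rescaling, to a KKT point at the rates (3). With the $A_i$ fixed, repeating step 3 converges to a global minimizer of the convex subproblem.

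On diagonal matrices $\mu=\epsilon$ is always accepted. The update is then (2) with $\epsilon$ added to each numerator and denominator.

### 1.4 Origin of the methods

Deriving convergence from the Łojasiewicz inequality [12] is classical [13, 14]. It has been applied on low-rank varieties [15] and, through reparametrization, to Bregman methods [16]. We use it in Burer–Monteiro variables [17], in a form that needs no boundedness assumption. The main point is that the Lee–Seung decrease controls the resulting gradient even when denominators degenerate.

Theorem 3 is reminiscent of the failure of affine scaling for semidefinite programming [18]. The damping in RMU is in the spirit of Levenberg–Marquardt damping and of diluted likelihood iterations [19].

## 2. Two lemmas

The symbols $\lesssim$ and $\asymp$ hide positive constants that may depend on the run but not on $t$. The first lemma is the domination inequality of [1]. We include a short proof that avoids Lieb's concavity theorem.

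**Lemma 5.** For a positive tuple and every symmetric $Z$,
$$
\sum_i\langle A_i,Z\rangle^2\le\langle Z,W_j^{-1}ZW_j^{-1}\rangle. \tag{5}
$$
Consequently, the decrease $\delta=f(z)-f(z^+)$ in an MMU B-step satisfies
$$
|Y^+-Y|^2\le\sum_j\langle G_j,W_jG_jW_j\rangle\le2\delta. \tag{6}
$$

*Proof.* Drop the index $j$. Replace $A_i$ by $D^{-1/2}A_iD^{-1/2}$, apply $D^{1/2}(\cdot)D^{1/2}$ to $B,W,Z$, and rotate. We may thus assume $D=I$, $B=\operatorname{diag}(\lambda)$ and $W=B^{1/2}$.

Put $L_{kl}=2Z_{kl}/(\lambda_k+\lambda_l)$, so that $Z=(LB+BL)/2$. Cauchy–Schwarz gives
$$\langle A_i,Z\rangle^2=\big(\operatorname{tr}(A_iLB)\big)^2\le\langle A_i,B\rangle\langle A_i,LBL\rangle .$$
Summing over $i$ and using $D=I$,
$$
\sum_i\langle A_i,Z\rangle^2\le\operatorname{tr}(LBL)=\sum_{k,l}\frac{2Z_{kl}^2}{\lambda_k+\lambda_l}\le\sum_{k,l}\frac{Z_{kl}^2}{\sqrt{\lambda_k\lambda_l}}.
$$
This is (5).

Taking $Z=B_j^+-B_j=-W_jG_jW_j$ gives the first inequality in (6). The second then follows from the exact expansion $\delta=\sum_j\langle G_j,W_jG_jW_j\rangle-\frac12|Y^+-Y|^2$. ∎

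For positive tuples define
$$
\begin{aligned}
\Gamma_0(z)&=\sum_i\operatorname{tr}(A_iH_i^2)+\sum_j\operatorname{tr}(B_jG_j^2),\\
\Gamma(z)&=\sum_i\operatorname{tr}(A_iH_iE^{-1}H_i)+\sum_j\operatorname{tr}(B_jG_jC^{-1}G_j).
\end{aligned}
$$
In each case we call the two sums the A-part and the B-part.

**Lemma 6.** Let $z^t$ be positive tuples with $f(z^t)\downarrow\ell$, and put $\delta_t=f(z^t)-f(z^{t+1})$. Assume one of the following:

(i) the sequence is bounded, and $\Gamma_0(z^t)\lesssim\delta_{t-1}+\delta_t$ for all odd $t$;

(ii) $\Gamma(z^t)\lesssim\delta_{t-1}+\delta_t$ for all odd $t$.

Then for some $\alpha>0$,
$$
f(z^t)-\ell=O(t^{-1-2\alpha}),\qquad\sum_{t'\ge t}\sqrt{\delta_{t'}}=O(t^{-\alpha}). \tag{7}
$$

*Proof.* First we reduce (ii) to (i). Under whitening, $G_j$ and $C$ transform like the $A_i$, while $H_i$ and $E$ transform like the $B_j$. Hence whitening preserves $\Gamma$ as well as $f$. By (4), the whitened tuples are bounded and satisfy $\Gamma_0\le\max(1,\|E\|)\,\Gamma\lesssim\Gamma$. So the whitened sequence satisfies (i).

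Assume (i). We use the Łojasiewicz gradient inequality [12] in its standard form on compact sets. For a real polynomial $\Phi$, a compact set $K$ and $\ell\in\mathbb R$, there are $c,\eta>0$ and $\beta\in(0,1)$ such that
$$|\Phi-\ell|^{1+\beta}\le c|\nabla\Phi|^2\quad\text{on }K\cap\{|\Phi-\ell|\le\eta\}.$$

Apply this to $\Phi(U,V)=f\big((U_iU_i^\top)_i,(V_jV_j^\top)_j\big)$ with $U_i,V_j\in\mathbb R^{r\times r}$. Its partial gradients are $2H_iU_i$ and $2G_jV_j$, so $|\nabla\Phi|^2=4\Gamma_0$. With $w_\nu=f(z^{2\nu})-\ell$, we obtain for large $\nu$
$$
w_{\nu+1}^{1+\beta}\le(f(z^{2\nu+1})-\ell)^{1+\beta}\le c'(w_\nu-w_{\nu+1}).
$$
If some $w_\nu$ is zero there is nothing to prove. Otherwise there are two cases.

- If $w_{\nu+1}\ge w_\nu/2$, convexity gives $w_{\nu+1}^{-\beta}-w_\nu^{-\beta}\ge\beta w_\nu^{-1-\beta}(w_\nu-w_{\nu+1})\ge\beta/(4c')$.
- If $w_{\nu+1}<w_\nu/2$, the same difference is at least $(2^\beta-1)w_0^{-\beta}$.

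Thus $w_\nu=O(\nu^{-1/\beta})$, which is the first claim with $1+2\alpha=1/\beta$. By Cauchy–Schwarz,
$$\sum_{T\le t<2T}\sqrt{\delta_t}\le\sqrt{T(f(z^T)-\ell)}=O(T^{-\alpha}).$$
Summing over dyadic intervals gives the second claim. ∎

## 3. Proof of Theorem 1

**Step 1: estimates for one half-step.** Let $\kappa$ bound the block condition numbers. Consider a B-step with decrease $\delta$. Fix $j,k$, and let $B,B^+,C,D,N,G,W$ denote the $k$-th blocks of the corresponding matrices. Let $G^+$ be the value of $G$ after the step. The step does not change $C$.

The matrices $C,D,N$ are nonzero nonnegative combinations of the $A_{ik}$, so their condition numbers are also at most $\kappa$. From $WDW=B$ we get
$$\lambda_{\min}(D)W^2\preceq B\preceq\lambda_{\max}(D)W^2.$$
Hence every eigenvalue of $W^2$ is $\asymp|B|/|D|$, and (6) yields
$$
\frac{|B||G|^2}{|D|}\lesssim\delta,\qquad|Y^+-Y|^2\lesssim\delta. \tag{8}
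$$

Monotonicity keeps $Y$ bounded. Therefore
$$
|D|,|N|\lesssim|C|,\qquad|B^+||C|\lesssim1,\qquad|B^+|\lesssim\frac{|B||C|}{|D|},\qquad|B||C|^2\lesssim|D|. \tag{9}
$$
The first estimate is immediate from the definitions. The second follows from $\langle C,B^+\rangle\le\sum_iY^+_{ij}$, and the third from $B^+=WNW$. For the fourth,
$$
\operatorname{tr}D\ge\sum_i\langle A_{ik},B\rangle\operatorname{tr}A_{ik}\gtrsim|B|\sum_i|A_{ik}|^2\gtrsim|B||C|^2.
$$

We also have $|G^+-G|\lesssim|C||Y^+-Y|$ and $B^+-B=-WGW$. Combining these facts with (8) and (9) gives
$$
\frac{|B||G|^2}{|C|}\lesssim\delta,\qquad
\frac{|B^+||G^+|^2}{|C|}\lesssim\frac{|B||G|^2}{|D|}+|B^+||C|\,|Y^+-Y|^2\lesssim\delta, \tag{10}
$$
$$
|C|^2|B^+-B|^2\lesssim\frac{|B||C|^2}{|D|}\cdot\frac{|B||G|^2}{|D|}\lesssim\delta. \tag{11}
$$

By (10), the B-part of $\Gamma$ is $\lesssim\delta$ both before and after a B-step. The symmetric statement holds for A-steps. Each $z^t$ with $t\ge1$ lies between one step of each kind, so $\Gamma(z^t)\lesssim\delta_{t-1}+\delta_t$. Lemma 6 now gives (7).

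**Step 2: convergence.** By (11) and its counterpart for A-steps,
$$
a_k^t|B_{jk}^{t+1}-B_{jk}^t|+b_k^t|A_{ik}^{t+1}-A_{ik}^t|\lesssim\sqrt{\delta_t}. \tag{12}
$$
Only one of $a_k,b_k$ changes in a half-step. So the product $a_kb_k$ changes by $O(\sqrt{\delta_t})$, and it converges with error $O(t^{-\alpha})$. If its limit is zero, the balanced blocks have norm at most $\sqrt{a_k^tb_k^t}=O(t^{-\alpha/2})$.

Suppose its limit is positive. Dividing (12) by $a_k^tb_k^t$ shows that
$$\sum_t|a_k^{t+1}/a_k^t-1|<\infty,\qquad\sum_t|b_k^{t+1}/b_k^t-1|<\infty.$$
Thus $a_k^t$ and $b_k^t$ have finite positive limits. By (12) and (7), all $A^t_{ik}$ and $B^t_{jk}$ then converge with error $O(t^{-\alpha})$.

Hence $\tilde z^t\to z^*$, and (3) holds after halving $\alpha$. Since balancing preserves $Y$, we also have $Y^t\to Y^*$.

**Step 3: the KKT conditions.** In a vanishing block, all matrices of $z^*$ and all gradients are zero. So fix a non-vanishing block $k$ and an index $j$. Use the notation of Step 1 along successive B-steps, with stars for limits.

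By (8), either $B^*=0$ or $G^*=0$. In particular $G^*B^*=0$.

Suppose that $G^*=D^*-N^*\not\succeq0$. Then $B^*=0$ and $N^*\ne0$. The condition number bound gives $N^*\succ0$. By (1),
$$\det B^+=\det B\,\frac{\det N}{\det D}.$$
Since $\det B$ is positive and tends to zero, we must have $\det D^*\ge\det N^*>0$.

If $N^*=\lambda D^*$ for a scalar $\lambda$, then $\lambda\le1$ and $G^*\succeq0$, a contradiction. This settles blocks of size one.

Otherwise $N^*$ and $D^*$ are linearly independent. The positive function $\psi(B)=\langle N^*,B\rangle/\langle D^*,B\rangle$ is bounded on positive definite matrices. In terms of the inner product $(Z,Z')_W=\langle Z,WZ'W\rangle/|W|^2$, equation (1) gives
$$
\frac{\psi(B^+)}{\psi(B)}=\frac{(N^*,N)_W\,(D^*,D)_W}{(D^*,N)_W\,(N^*,D)_W}.
$$
By Step 1, $W/|W|$ stays in a compact set of positive definite matrices. On that set, the strict Cauchy–Schwarz inequality bounds
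$$\frac{(N^*,N^*)_W(D^*,D^*)_W}{(N^*,D^*)_W^2}$$
below by a constant greater than one. Since $N\to N^*$ and $D\to D^*$, it follows that $\psi(B)\to\infty$, again a contradiction.

Thus $G^*\succeq0$. The argument for the $H_i$ is symmetric. ∎

## 4. Proof of Theorem 3

We show that the factors collapse to rank one so quickly that their ranges cannot turn to the correct position.

**Step 1: the base point.** Let $J$ be the $r\times r$ all-ones matrix. Choose $s\in(\frac{r-2}{r-1},1)$ and linearly independent vectors $v_1,\dots,v_r\in\{\pm1\}^r$. Set
$$
\bar X=(1-s)J+rsI,\qquad\bar A_i=e_ie_i^\top,\qquad\bar B_j=v_jv_j^\top .
$$
Then $\bar Y=J$, and all row and column sums of $\bar X$ equal $r$.

For a B-step at this point, $\bar D=I$ and $\bar N_j=\operatorname{diag}(\bar X_{:j})$. For an A-step the corresponding matrices are $FF^\top$ and $F\operatorname{diag}(\bar X_{i:})F^\top$, where $F=[v_1\cdots v_r]$. In both cases:

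- $\bar D$ is positive definite;
- the factor being updated has rank one and has inner product $r$ with both $\bar D$ and $\bar N$;
- $\bar D^{-1}\bar N$ has eigenvalues $1+(r-1)s,\ 1-s,\dots,1-s$.

By the choice of $s$, the product of the two largest of these eigenvalues is
$$\tau=(1+(r-1)s)(1-s)<1.$$
The estimates below use only these facts, so they hold for both kinds of step. We write them for B-steps.

We work with positive $z$ and with $(X,z)$ in the ball of radius $\eta$ about $(\bar X,\bar z)$. The $O(\cdot)$ constants are uniform for small $\eta$, and $o(1)$ denotes a quantity tending uniformly to zero as $\eta\to0$.

**Step 2: collapse to rank one.** Order eigenvalues decreasingly. Put $\omega(B_j)=\sqrt{\lambda_2(\bar DB_j)}$, and define $\omega(A_i)$ in the same way using $FF^\top$. Eigenvalue monotonicity applied to $B^{1/2}DB^{1/2}$ gives, for every PSD $B$,
$$
\lambda_2(DB)=(1+o(1))\lambda_2(\bar DB). \tag{13}
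$$

Drop the index $j$, and put $\hat B=D^{1/2}BD^{1/2}$ and $\hat N=D^{-1/2}ND^{-1/2}$. Then (1) becomes
$$
\hat B^+:=D^{1/2}B^+D^{1/2}=\hat B^{1/2}\hat N\hat B^{1/2}.
$$
Let $u$ be a unit eigenvector for $\lambda_1(\hat B)=r+o(1)$. Then
$$
\hat B^{1/2}=\sqrt{\lambda_1(\hat B)}\,uu^\top+O(\omega(B)),\qquad
\rho:=\frac{\langle N,B\rangle}{\langle D,B\rangle}=u^\top\hat Nu+O(\omega(B)^2),
$$
and $\rho=1+o(1)$. It follows that
$$
B^+=\rho B+O(\omega(B)). \tag{14}
$$

Moreover, $\lambda_1(\hat B^+)\ge u^\top\hat B^+u=(1+o(1))\lambda_1(\hat B)$. Submultiplicativity of the operator norm on second exterior powers gives
$$
\lambda_1(\hat B^+)\lambda_2(\hat B^+)\le\lambda_1(\hat B)\lambda_2(\hat B)\,\lambda_1(\hat N)\lambda_2(\hat N).
$$
Dividing and using (13), we obtain
$$
\omega(B^+)^2\le(\tau+o(1))\,\omega(B)^2. \tag{15}
$$

**Step 3: the scalar multipliers.** Define $g,h\in\mathbb R^r$ by
$$
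g_j=\sum_i(X_{ij}-Y_{ij})Y_{ij},\qquad h_i=\sum_j(X_{ij}-Y_{ij})Y_{ij}.
$$
Then $Jg=Jh$ and $\rho_j=1+g_j/\sum_iY_{ij}^2$. Let $\omega=\max_j\omega(B_j)$. By (14), $Y^+_{ij}=\rho_jY_{ij}+O(\omega)$. Substitution gives
$$
|g^+|=O(\omega),\qquad|z^+-z|=O(|g|+\omega), \tag{16}
$$
$$
h_i^+=h_i+\sum_j(\rho_j-1)\big(X_{ij}Y_{ij}-(\rho_j+1)Y_{ij}^2\big)+O(\omega).
$$
The coefficient of $g_j$ in the last sum is $(\bar X_{ij}-2)/r+o(1)$. Since $\bar X-2J=rsI-(1+s)J$ and $Jg=Jh$,
$$
h^+=sg+\Big(I-\frac{1+s}{r}J\Big)h+o(1)|g|+O(\omega).
$$
The matrix multiplying $h$ has eigenvalues $1$ and $-s$. Hence
$$
|h^+|\le(s+o(1))|g|+|h|+O(\omega). \tag{17}
$$

**Step 4: trapping.** Fix $q$ with $\max(s,\sqrt\tau)<q<1$, and take $\eta$ small. Let $\omega_t$ be the largest value of $\omega(\cdot)$ over all factors of $z^t$. Let $(p_t,p_t')$ be $(|g|,|h|)$ if the next step is a B-step, and $(|h|,|g|)$ otherwise.

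As long as the iterates remain in the ball, (15)–(17) give, for a constant $c$,
$$
\omega_t\le q^{\lfloor t/2\rfloor}\omega_0,\qquad p'_{t+1}\le c\omega_t,\qquad p_{t+1}\le qp_t+p_t'+c\omega_t,\qquad|z^{t+1}-z^t|\le c(p_t+\omega_t).
$$
Sum these four inequalities over $t$, in the order written. If $z^0,\dots,z^T$ lie in the ball, the result is
$$
\sum_{t=0}^T|z^{t+1}-z^t|\le c'(\omega_0+p_0+p_0'),
$$
with $c'$ independent of $T$. The right side is continuous in $(X,z^0)$ and vanishes at $(\bar X,\bar z)$.

Hence, by induction, if $z^0$ is positive and $(X,z^0)$ is close enough to the base point, the trajectory stays in the ball and has finite length. It therefore converges. Such pairs form a nonempty open set.

**Step 5: the limit.** At the base point, $\bar G_j=s(I-re_je_j^\top)$ is invertible and has a negative eigenvalue, and $\bar B_j\ne0$. For small $\eta$ these properties persist at $z^*$. Thus $G_j^*\not\succeq0$ and $G_j^*B_j^*\ne0$.

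Next,
$$
\frac{|\bar Y-\bar X|^2}{|\bar X|^2}=\frac{(r-1)s^2}{1+(r-1)s^2}\longrightarrow1-\frac1r\qquad(s\to1).
$$
Choosing $s$ close to $1$, and then $\eta$ small, gives the error bound. The tuple $A_i=e_ie_i^\top$, $B_j=\operatorname{diag}(X_{:j})$ has zero loss.

Finally, if only B-steps are performed, (15) and (16) alone give trapping and finite length. The limit has $G_j^*\not\succeq0$, so it does not minimize the convex subproblem. ∎

## 5. Proof of Theorem 4

**Step 1: one update.** Write $S=S_\mu$, $\gamma=\gamma_\mu$ and $\Theta=(D_\mu^{-1/2}N_\mu D_\mu^{-1/2})^{1/2}$. Then $G=D_\mu^{1/2}(I-\Theta^2)D_\mu^{1/2}$. For $\theta>0$,
$$\theta^2(1-\theta^2)=(1-\theta^2)-(1-\theta^2)^2,\qquad(\theta-1)^2\le(1-\theta^2)^2.$$
Applying these relations to $\Theta$ gives
$$
S^\top GS=G-GD_\mu^{-1}G,\qquad(S-I)^\top D_\mu(S-I)\preceq GD_\mu^{-1}G. \tag{18}
$$
By the first relation in (18), replacing $B$ by $B^+=SBS^\top$ lowers $f$ by exactly
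$$
\gamma-\tfrac12\sum_i\langle A_i,B^+-B\rangle^2. \tag{19}
$$

Let $V=B^{1/2}$ and $\Delta=(S-I)V$, so that $B^+=(V+\Delta)(V+\Delta)^\top$. The second relation in (18) gives
$$
\mu|\Delta|^2\le\gamma\le\|G\|^2|V|^2/\mu. \tag{20}
$$
If $\mu\ge\|G\|$, then $|\Delta|\le|V|$, so $|B^+-B|^2\le9|V|^2\gamma/\mu$. By (19), the acceptance test is passed whenever
$$
\mu\ge\max\Big(\|G\|,\ 9\operatorname{tr}(B)\sum_i|A_i|^2\Big). \tag{21}
$$

The loss separates over $j$, so RMU is well defined and monotone. The matrix $S$ is invertible and inherits any common block structure. Hence positivity and block structure are preserved, as they are by whitening.

In the diagonal case, $B^+=BN_\mu D_\mu^{-1}=B-BGD_\mu^{-1}$. By (5), the sum in (19) is at most $\operatorname{tr}(BG^2DD_\mu^{-2})\le\gamma$. So the first trial is accepted.

**Step 2: convergence.** Let $z^{2\nu}$ be the tuple just before the A-step of sweep $\nu$, after any whitening. Let $z^{2\nu+1}$ be the tuple just after that A-step.

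By (4) and the definition of $R$, the tuples $z^{2\nu}$ are bounded. In a half-step with total decrease $\delta$, each updated factor satisfies $\gamma\le2\delta$, so (20) gives $|\Delta|^2\le2\delta/\epsilon$. Thus all tuples that occur are bounded, and each half-step has length $O(\sqrt\delta)$. By (21), only finitely many values of $\mu$ occur.

Consequently
$$|GV|^2\le\|D_\mu\|\gamma\lesssim\delta,\qquad|G^+(V+\Delta)|\le|GV|+O(\sqrt\delta)\lesssim\sqrt\delta .$$
So the B-part of $\Gamma_0$ is $\lesssim\delta$ both before and after a B-step, and likewise for A-steps. No whitening occurs between the two half-steps of a sweep. Hypothesis (i) of Lemma 6 therefore holds, and $\sum_t\sqrt{\delta_t}<\infty$.

By (4), whitening leaves $\operatorname{tr}(C+E)\le R/2$. Between two whitenings, the half-steps must therefore raise this trace by more than $R/2$. Their total length is finite, so there are only finitely many whitenings.

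It now follows from (7) that $z^t\to z^*$ at the rates (3). Since $\Gamma_0(z^*)=0$, we have $G_j^*B_j^*=0$ and $H_i^*A_i^*=0$.

**Step 3: the gradients are PSD.** Fix $j$, write $G=G_j^*$, and suppose that $G$ has a negative eigenvalue. Let $\sigma$ be the least absolute value of a nonzero eigenvalue of $G$.

Let $\mathcal S$ be the finite set of matrices $S_\mu$ formed from $D_j^*$, $N_j^*$ and the values of $\mu$ that occur. By (18), there is $c>0$ such that, for all $S\in\mathcal S$ and all vectors $u$,
$$
-(Su)^\top G(Su)\ge-u^\top Gu+c|Gu|^2,\qquad|Su-u|\le|Gu|/\epsilon .
$$

For $0<\xi<\sigma$, put $\varphi(u)=-u^\top Gu-\xi|u|^2$. If $\varphi(u)\ge0$, then $|Gu|^2\ge\sigma|u^\top Gu|\ge\sigma\xi|u|^2$. For such $u$,
$$
\varphi(Su)-\varphi(u)\ge\Big(c-\frac2\epsilon\sqrt{\frac\xi\sigma}-\frac\xi{\epsilon^2}\Big)|Gu|^2\ge\frac{c\sigma\xi}2|u|^2,
$$
provided $\xi$ is fixed small enough.

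After the last whitening, the successive values of $B_j$ satisfy $B^{(\nu+1)}=S^{(\nu)}B^{(\nu)}S^{(\nu)\top}$. By continuity, $\operatorname{dist}(S^{(\nu)},\mathcal S)\to0$. Hence there is $\nu_0$ such that, for $\nu\ge\nu_0$,
$$
\varphi(u)\ge0\quad\Longrightarrow\quad\varphi(S^{(\nu)}u)\ge\varphi(u)+\frac{c\sigma\xi}4|u|^2. \tag{22}
$$

Choose an eigenvector $u_{\nu_0}$ of $G$ with a negative eigenvalue. Then $\varphi(u_{\nu_0})>0$. Since $B^{(\nu_0)}\succ0$, we may scale it so that $u_{\nu_0}u_{\nu_0}^\top\preceq B^{(\nu_0)}$. Define $u_{\nu+1}=S^{(\nu)}u_\nu$.

Congruence preserves the PSD order, so $u_\nu u_\nu^\top\preceq B^{(\nu)}$ for all $\nu\ge\nu_0$. Thus $u_\nu$ is bounded. But (22) and $\varphi(u)\le\|G\||u|^2$ force $\varphi(u_\nu)$ to grow geometrically. This contradiction proves $G_j^*\succeq0$. The same argument gives $H_i^*\succeq0$.

**Step 4: the convex subproblem.** Suppose the $A_i$ are fixed. Then the $B_j$ stay bounded, because $C\succ0$ and $\langle C,B_j\rangle=\sum_iY_{ij}$ is bounded. The proof of Lemma 6(i) applies with $\Phi$ regarded as a polynomial in $V$ alone and with $\Gamma_0$ replaced by its B-part.

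Steps 2 and 3 then give convergence to a point with $G_j^*\succeq0$ and $G_j^*B_j^*=0$. By convexity, this point is a global minimizer. ∎

## 6. What is not proved

The exponent $\alpha$ depends on the instance and is not explicit. For the full nonconvex problem, the limits in Theorems 1 and 4 are KKT points and need not be global minimizers. For a vanishing block, Theorem 1 controls the balanced factors but not the ratio $a_k/b_k$. Finally, Theorem 3 rules out a general KKT guarantee for unmodified MMU, but I do not know whether its iterates always converge to some point.
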